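\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
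\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title[Homotopy classification for all $3$-manifold groups]{Homotopy classification of $4$-manifolds for all\\ $3$-manifold groups and all orientation characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be the fundamental group of any closed $3$-manifold and let $w\colon\pi\to\{\pm1\}$ be any homomorphism. We classify closed $4$-manifolds with fundamental group $\pi$ and orientation character $w$ up to homotopy equivalence. The invariants are the quadratic $2$-type and a mod~$2$ self-intersection function for each orientation-reversing element of order two. The quadratic $2$-type suffices on its own if and only if there is no such element. This removes the admissibility hypothesis from a theorem of Hillman, Kasprowski, Powell, and Ray. After adding the $w_2$-type, the classification extends to free products of $\pi$ with finitely presented groups of cohomological dimension at most two, and hence to the fundamental groups of all compact, orientable $3$-manifolds.
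\end{abstract}
\maketitle

\section{Introduction}

Whitehead and Milnor showed that the intersection form determines the homotopy type of a closed, simply connected $4$-manifold \cite{Whi49,Mil58}. For other fundamental groups, Hambleton and Kreck \cite{HK88} introduced the \emph{quadratic $2$-type}
\[Q(M)=(\pi_1(M),\pi_2(M),k_M,w_M,\lambda_M).\]
Its last three entries are the first $k$-invariant, the orientation character, and the equivariant intersection form. An isomorphism of quadratic $2$-types is a pair of isomorphisms, on $\pi_1$ and on the module $\pi_2$, compatible with these entries.

\begin{question}\label{q:main}
For a given group $\pi$ and character $w\colon\pi\to\{\pm1\}$, does $Q(M)$ determine the homotopy type of a closed $4$-manifold $M$ with fundamental group $\pi$ and orientation character $w$? If not, what must be added?
\end{question}

For oriented manifolds the answer is positive for several families of finite groups, including those with $4$-periodic cohomology \cite{HK88,KNR22,KPR24}. For nonorientable manifolds with $\pi=\Z/2$ it is negative, and the missing information is a quadratic function found by Kim, Kojima, and Raymond \cite{KKR92,HKT94}.

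By a \emph{$3$-manifold group} we mean the fundamental group of a closed, possibly nonorientable, $3$-manifold $Y$. Hillman, Kasprowski, Powell, and Ray \cite{HKPR25} proved that $Q(M)$ is a complete invariant for such a group when $(\pi,w)$ is \emph{admissible}. Admissibility asks for two things: $w$ is trivial on all elements of finite order, and each prime summand of $Y$ whose group has torsion is a lens space or $S^1\times\RP^2$. Pavlov \cite{Pav26} has since developed their method and treated the groups $\Z/p\rtimes\Z$ for odd primes $p$. These are not $3$-manifold groups, and they require a further invariant.

We answer Question~\ref{q:main} for every $3$-manifold group and every $w$.

\begin{definition}
A \emph{reversing involution} is an element $g\in\pi$ of order two with $w(g)=-1$. Each reversing involution in $\pi_1(M)$ determines a function $\mu_g\colon\pi_2(M)\to\Z/2$, defined homotopy theoretically in Section~\ref{sec:pont}. The \emph{refined quadratic $2$-type} $Q^\mu(M)$ consists of $Q(M)$ and all the functions $\mu_g$. Its isomorphisms are the isomorphisms $(\theta_1,\theta_2)$ of quadratic $2$-types with $\mu_{\theta_1(g)}\circ\theta_2=\mu_g$ for all $g$.
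\end{definition}

Geometrically, $\mu_g$ is the coefficient of $g$ in Wall's self-intersection invariant; see Remark~\ref{rem:wall}. If there are no reversing involutions, then $Q^\mu(M)=Q(M)$.

\begin{theorem}\label{thm:main}
Let $M$ and $M'$ be closed $4$-manifolds whose fundamental groups are $3$-manifold groups. Then every isomorphism $Q^\mu(M)\to Q^\mu(M')$ is induced by a homotopy equivalence. In particular, $M\simeq M'$ if and only if $Q^\mu(M)\cong Q^\mu(M')$.
\end{theorem}

The next result shows that the refinement cannot be dropped. It applies to all groups.

\begin{theorem}\label{thm:sharp}
Let $\pi$ be a finitely presented group and suppose that $(\pi,w)$ has a reversing involution. Then there are closed, smooth $4$-manifolds with fundamental group $\pi$, orientation character $w$, and $w_2=0$, which have isomorphic quadratic $2$-types but are not homotopy equivalent.
\end{theorem}

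\begin{corollary}\label{cor:iff}
Let $\pi$ be a $3$-manifold group. The quadratic $2$-type is a complete homotopy invariant of closed $4$-manifolds with fundamental group $\pi$ and orientation character $w$ if and only if $w(g)=1$ for every $g\in\pi$ of order two.
\end{corollary}

In particular, $Q(M)$ classifies all closed, oriented $4$-manifolds with $3$-manifold fundamental group. The following cases of Theorem~\ref{thm:main} lie outside the scope of \cite{HKPR25}.
\begin{enumerate}
\item Free products with non-cyclic finite factors, such as $Q_8*Q_8$.
\item Groups of irreducible $3$-manifolds, other than $S^1\times\RP^2$, that contain two-sided projective planes.
\item Characters that are nontrivial on torsion but trivial on involutions, for example on $\Z/4*\Z/4$.
\item Characters with reversing involutions, for example on $\Z/2*\Z/2$ or $\Z\times\Z/2$.
\end{enumerate}

\subsection{Groups of $3$-manifolds with boundary}
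Once boundary is allowed, $w_2$ is needed as well, as the two orientable $S^2$-bundles over the torus show. The form $\lambda_M$ determines whether the universal cover $\wt M$ is spin. If it is, then $w_2(M)$ is pulled back from a unique class in $H^2(\pi_1(M);\Z/2)$. We say that an isomorphism \emph{preserves the $w_2$-type} if the universal covers are not spin, or if they are spin and it matches these classes.

\begin{theorem}\label{thm:boundary}
Let $\pi$ be the free product of a $3$-manifold group and a finitely presented group of cohomological dimension at most two. Closed $4$-manifolds $M$ and $M'$ with fundamental group $\pi$ are homotopy equivalent if and only if there is an isomorphism $Q^\mu(M)\to Q^\mu(M')$ that preserves the $w_2$-type. For each such isomorphism there is a homotopy equivalence that induces it on $\pi_1$, and on $\pi_2$ modulo the radical of the intersection form.
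\end{theorem}

This covers the fundamental group of every compact, orientable $3$-manifold. Indeed, after capping off boundary spheres, each prime summand with nonempty boundary is homotopy equivalent to an aspherical $2$-complex.

Theorem~\ref{thm:boundary} also goes beyond earlier results when the first factor is trivial. Hambleton, Kreck, and Teichner \cite[Theorem~C]{HKT09} obtained an $s$-cobordism classification, and hence a homotopy classification, for oriented manifolds with geometrically $2$-dimensional groups, under $K$- and $L$-theoretic hypotheses; see also \cite{HPR15}. Hillman \cite{Hil21} stated the expectation that $\pi$, the Stiefel--Whitney classes, and the intersection form determine the homotopy type whenever $\operatorname{cd}\pi\leq2$, and proved this under additional assumptions on $\pi$. We need no such assumptions.

\begin{remark}
The proofs of Theorems~\ref{thm:main} and~\ref{thm:boundary} apply unchanged to finite Poincar\'e $4$-complexes. On the other hand, Theorem~\ref{thm:boundary} does not extend to the groups of all compact, nonorientable $3$-manifolds, as Example~\ref{ex:orbifold} shows. We do not give a classification when a summand with boundary contains a two-sided projective plane.
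\end{remark}

\subsection*{Conventions and notation}
Manifolds are topological, connected, and based, and $4$-manifolds carry a local orientation, which homotopy equivalences in our classification results preserve. A \emph{$2$-type} is a connected CW complex with fundamental group $\pi$ and no homotopy above degree two. Spaces come with a map $c$ to $B\pi$, maps are over $B\pi$, and we usually omit $c^*$.

We write $\Lambda=\Z\pi$, and $\Lambda^\infty$ for the free module of countably infinite rank. Tensor products are over $\Z$, with the diagonal action. For a module $V$ and a character $v$, put
\[V^v=V\otimes\Z^v,\qquad V_w=H_0(\pi;V^w),\qquad V_{H,w}=H_0(H;V^w)\quad\text{for }H\leq\pi.\]
The augmentation ideal of $\Z H$ is $IH$, and $I=I\pi$. Using $\Lambda^v\cong\Lambda$, we identify $I^v$ with the kernel of $\varepsilon_v\colon\Lambda\to\Z^v$, and denote the inclusion by $j\colon I^v\to\Lambda$.

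If $\pi_1(X)=\pi$, we identify $H_2(X;\Lambda^w)=(\pi_2(X)\otimes\Lambda)_w$ with $\pi_2(X)$. A class $\alpha\in H^2(X;V)$ restricts to a homomorphism $\pi_2(X)\to V$, also written $\alpha$. Thus $\lambda_M(b,\alpha\cap[M])=\alpha(b)$.

\subsection*{Outline}
As in \cite{HK88,HKPR25}, we show that the invariants determine the fundamental class in the homology of the $2$-type. As there, we first lift the difference of two such classes to Whitehead's $\Gamma$ group and then show that the lift maps to zero. The new ingredient is to work with the module $N$ of $2$-chains modulo boundaries, which contains $\pi_2$. For every closed $4$-manifold with $3$-manifold group, $N$ is stably a twisted augmentation ideal. This lets us treat all cases together, without splitting the manifold as a connected sum and without using the results of \cite{HKPR25}.

Section~\ref{sec:general} contains the general tools. Section~\ref{sec:modules} describes the relevant modules, and Section~\ref{sec:inj} proves two algebraic statements about them. Section~\ref{sec:detect} shows how to detect classes in the homology of the $2$-type. Theorems~\ref{thm:main} and~\ref{thm:boundary} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

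\section{General statements on homotopy classification}\label{sec:general}

In this section $\pi$ and $w$ are arbitrary. Our homotopy equivalences come from the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{HK88}, \cite[Corollary~3.2]{BB08}}]\label{thm:BB}
Let $f\colon M\to B$ and $f'\colon M'\to B$ be $3$-connected maps to a $2$-type from closed $4$-manifolds, or finite Poincar\'e $4$-complexes, with orientation character $w$. If $f_*[M]=f'_*[M']\in H_4(B;\Z^w)$, then there is a homotopy equivalence $M\to M'$ inducing $(f'_*)^{-1}f_*$ on $\pi_1$ and $\pi_2$.
\end{theorem}

\subsection{Whitehead's functor}
Let $\gamma\colon V\to\Gamma(V)$ be the universal quadratic map, and put $[a,b]=\gamma(a+b)-\gamma(a)-\gamma(b)$. We use the following standard facts \cite{Whi50}. We have
\[\Gamma(V\oplus V')=\Gamma(V)\oplus(V\otimes V')\oplus\Gamma(V'),\qquad \Gamma(V)/[V,V]=V/2V.\]
Also $H_3(K(V,2))=0$ and $H_4(K(V,2))=\Gamma(V)$. Evaluating the cup square gives the map $\Gamma(V)\to V\otimes V$, $\gamma(a)\mapsto a\otimes a$. For free abelian $V$, this identifies $\Gamma(V)$ with the symmetric tensors.

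\begin{lemma}\label{lem:free}
Let $F$ be a free module, and let $\mathcal B$ be the $\Z$-basis formed by the translates of a $\Lambda$-basis. Then $\Gamma(F)_w$ is a direct sum of cyclic groups, one for each orbit of the elements $\gamma(b)$ and $[b,b']$, with $b\neq b'$ in $\mathcal B$. The summands generated by $[b,gb]$, for $g$ a reversing involution, have order two. The others are infinite, and their sum injects into $(F\otimes F)_w$.
\end{lemma}

\begin{proof}
These elements form a $\Z$-basis of $\Gamma(F)$ that is permuted by $\pi$. The stabilisers are trivial, except that an involution $g$ stabilises $[b,gb]$. The group $(F\otimes F)_w$ is free abelian on the orbits of ordered pairs. The images of different summands involve different orbits, and the image of $[b,b']$ vanishes only if a reversing involution interchanges $b$ and $b'$.
\end{proof}

The next lemma appears in \cite[Section~6]{HKPR25}, and in \cite[Lemma~2.3]{HK88} for finite groups and trivial $v$. We include a short proof.

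\begin{lemma}\label{lem:split}
For every character $v$, the map $\Gamma(j)\colon\Gamma(I^v)\to\Gamma(\Lambda)$ is split injective.
\end{lemma}

\begin{proof}
The map $1\otimes\varepsilon_v\colon\Gamma(\Lambda)\to\Lambda\otimes\Z^v$ sends $\gamma(1)$ to a generator of a free module of rank one. A symmetric tensor is in its kernel if and only if it lies in $(\Lambda\otimes I^v)\cap(I^v\otimes\Lambda)=I^v\otimes I^v$.
\end{proof}

\subsection{The homology of a $2$-type}
Let $B$ be a $2$-type, let $A=\pi_2(B)$, and let $D_*$ be the cellular chain complex of $\wt B$. Put
\[N=N(B)=\coker(D_3\to D_2)=H_2(\wt B,\wt B^{(1)}),\qquad R=\ker(D_1\to D_0).\]
There is an exact sequence $0\to A\to N\xrightarrow{d}R\to0$. Let $\iota_B\in H^2(B;N)$ be the class of the projection $D_2\to N$. Every class in $H^2(B;V)$ is the image of $\iota_B$ under some homomorphism $N\to V$. In particular $d_*\iota_B=\rho$, where $\rho\in H^2(\pi;R)$ is the class of $0\to R\to D_1\to D_0\to\Z\to0$. By dimension shifting,
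\begin{equation}\label{eq:rho}
\rho\cap-\colon H_n(\pi;V)\to H_{n-2}(\pi;R\otimes V)\quad\text{is injective for all }n\geq2.
\end{equation}
The truncated complex $D_{\geq2}$ has homology $N$, $0$, $\Gamma(A)$ in degrees $2$, $3$, $4$. Its hyperhomology spectral sequence gives an exact sequence
\begin{equation}\label{eq:H4}
\Gamma(A)_w\xrightarrow{\ \varphi\ }H_4(B;\Z^w)\xrightarrow{\ c_*(\iota_B\cap-)\ }H_2(\pi;N^w),
\end{equation}
where $\varphi$ is induced by $\wt B\to B$. For $\alpha\in H^2(B;\Lambda)$ we have
\begin{equation}\label{eq:cap}
\alpha\cap\varphi(\gamma(a))=a\otimes\alpha(a)\in(A\otimes\Lambda)_w=A.
\end{equation}

\subsection{Pontryagin squares and the functions $\mu_g$}\label{sec:pont}
For a module $V$, let $L(V)=E\pi\times_\pi K(V,2)$. It contains $B\pi$ as the zero section and has a tautological class $\iota\in H^2(L(V),B\pi;V)$. Homotopy classes of maps $X\to L(V)$ over $B\pi$ correspond to elements of $H^2(X;V)$. Put $\cP(V)=H_4(L(V),B\pi;\Z^w)$. The relative Serre spectral sequence gives an exact sequence
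\begin{equation}\label{eq:P}
H_3(\pi;V^w)\to\Gamma(V)_w\to\cP(V)\xrightarrow{\ \iota\cap-\ }H_2(\pi;V^w)\to0.
\end{equation}
In particular $\cP(F)=\Gamma(F)_w$ for free $F$.

For $x\in H_4(X;\Z^w)$ and $\alpha\in H^2(X;V)$, let $\PP_x(\alpha)\in\cP(V)$ be the image of $x$ under the map that classifies $\alpha$. This is additive in $x$ and natural in $X$ and $V$. Its image in $(V\otimes V)_w$ is $\la\alpha\cup\alpha,x\ra$. For a $2$-type and free coefficients, $\PP_{\varphi(z)}(\alpha)=\Gamma(\alpha)z$. For $\alpha,\beta\in H^2(X;\Lambda)$, the three components of $\PP_x(\alpha,\beta)\in\Gamma(\Lambda\oplus\Lambda)_w$ are $\PP_x(\alpha)$, $\la\alpha\cup\beta,x\ra$, and $\PP_x(\beta)$. Hence
\begin{equation}\label{eq:polar}
\PP_x(\alpha+\beta)=\PP_x(\alpha)+\PP_x(\beta)\quad\text{if }\la\alpha\cup\beta,x\ra=0.
\end{equation}

\begin{definition}
For a reversing involution $g$ and $\alpha\in H^2(X;\Lambda)$, let $\mu_{x,g}(\alpha)\in\Z/2$ be the coefficient of $[1,g]$ in $\PP_x(\alpha)\in\Gamma(\Lambda)_w$. For a closed $4$-manifold $M$, define $\mu_g\colon\pi_2(M)\to\Z/2$ by
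\[\mu_g(\alpha\cap[M])=\mu_{[M],g}(\alpha).\]
A class $x\in H_4(X;\Z^w)$ is \emph{null} if $\PP_x(\alpha)=0$ for all free modules $F$ and all $\alpha\in H^2(X;F)$.
\end{definition}

By naturality, homotopy equivalences preserve the functions $\mu_g$. Lemma~\ref{lem:free}, together with naturality under coordinate projections of $F$, gives the following criterion.

\begin{lemma}\label{lem:null}
A class $x$ is null if and only if $\la\alpha\cup\beta,x\ra=0$ and $\mu_{x,g}(\alpha)=0$ for all $\alpha,\beta\in H^2(X;\Lambda)$ and all reversing involutions $g$. In that case $\la\alpha\cup\beta,x\ra=0$ for classes with arbitrary free coefficients.\qed
\end{lemma}

\begin{remark}\label{rem:wall}
The following interpretation is not used in the proofs. Let $M$ be smooth, and let $\wt S\subseteq\wt M$ lift a generically immersed sphere representing $a$. Resolve the double points of $\wt S$. The Pontryagin--Thom maps of its translates then define an equivariant map from $\wt M$ to the weak product $\prod_\pi\CP^\infty=K(\Lambda,2)$. Taking the preimage of the product of hyperplanes in the factors $1$ and $g$ shows that $\mu_g(a)$ is the parity of the number of $\la g\ra$-orbits in $\wt S\cap g\wt S$. This is the coefficient of $g$ in Wall's invariant \cite[Chapter~5]{Wal99}.
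\end{remark}

\subsection{Two formulae}
The first formula will let us lift null classes along $\varphi$.

\begin{lemma}\label{lem:nu}
For every character $v$ there is a class $\nu\in H^2(\pi;I^v)$ with $j_*\nu=0$ and the following property. If $x\in H_4(X;\Z^w)$ is null and $\beta\in H^2(X;I^v)$, then
\[\la\beta\cup\beta,x\ra=\la\beta\cup\nu,x\ra\in(I^v\otimes I^v)_w.\]
\end{lemma}

\begin{proof}
Let $S\to B\pi$ be the fibrewise one-point compactification of the real line bundle determined by $v$. Let $s\in H^1(S,B\pi;\Z^v)$ be its Thom class, and let $\chi\in H^1(\pi;I)$ be the class of $0\to I\to\Lambda\to\Z\to0$. The class $\chi\cup s$ defines a map $\sigma\colon(S,B\pi)\to(L(I^v),B\pi)$. The composite
\[H_4(S,B\pi;\Z^w)\xrightarrow{\sigma_*}\cP(I^v)\xrightarrow{\iota\cap-}H_2(\pi;I^{vw})\]
is, up to sign, the Thom isomorphism followed by $\chi\cap-\colon H_3(\pi;\Z^{vw})\to H_2(\pi;I^{vw})$. So it is bijective. By \eqref{eq:P} we can write $\PP_x(\beta)=\sigma_*(y)+z$, where $z$ comes from $\Gamma(I^v)_w$.

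Now apply $\cP(j)$. It kills $\PP_x(\beta)$, since $x$ is null. It kills $\sigma_*(y)$, since $\chi$ vanishes in $H^1(\pi;\Lambda)$. Thus $z=0$ by Lemma~\ref{lem:split}.

By the Thom isomorphism, $s\cup s=s\cup\theta$ for some $\theta\in H^1(\pi;\Z^v)$. Put $\nu=\chi\cup\theta$, so that $j_*\nu=0$. Then
\[\sigma^*(\iota\cup\iota)=\chi\cup s\cup\chi\cup s=\chi\cup s\cup\chi\cup\theta=\sigma^*(\iota\cup\nu).\]
Evaluating on $y$ gives the result.
\end{proof}

The second formula is needed only for Theorem~\ref{thm:boundary}. A $2$-type $B$ is the fibrewise homotopy fibre of its $k$-invariant. So there is an action $B\times_{B\pi}L(A)\to B$, which is the identity on the zero section and is addition on $\pi_2$. For $a\in A$, let $\hat a\colon\Lambda\to A$ send $1$ to $a$. Given $h\colon X\to B$ and $\alpha\in H^2(X;\Lambda)$, let $h+\alpha a\colon X\to B$ be the result of acting on $h$ by $\hat a_*\alpha$. It induces $b\mapsto h_*(b)+\alpha(b)a$ on $\pi_2$.

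\begin{lemma}\label{lem:action}
For $x\in H_4(X;\Z^w)$ we have
\[(h+\alpha a)_*x=h_*x+\varphi\big([h_*(\alpha\cap x),a]+\Gamma(\hat a)\PP_x(\alpha)\big).\]
\end{lemma}

\begin{proof}
Let $B_1=B\times_{B\pi}L(\Lambda)$, which retracts onto $B$. The homology of $(\wt B_1,\wt B)$ in degrees $2$, $3$, $4$ is $\Lambda$, $0$, $(A\otimes\Lambda)\oplus\Gamma(\Lambda)$. Since $H_2(\pi;\Lambda^w)=0$, we can write
\[(h,\alpha)_*x=h_*x+\varphi([b,1]+z)\in H_4(B_1;\Z^w)\]
with $b\in A$ and $z\in\Gamma(\Lambda)_w$. Projecting to $L(\Lambda)$ gives $z=\PP_x(\alpha)$. Capping with $\iota$, using \eqref{eq:cap}, and projecting to $B$ gives $b=h_*(\alpha\cap x)$. Now apply the map $B_1\to B$ given by $\hat a$ and the action.
\end{proof}

\section{The modules associated with a $3$-manifold group}\label{sec:modules}

From here to the end of Section~\ref{sec:proofs}, let $\pi=\pi_1(Y)*G$. Here $Y$ is a closed $3$-manifold, and $G$ is a finitely presented group with $\operatorname{cd}G\leq2$, possibly trivial. The character $w$ is arbitrary.

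By Grushko's theorem and Kneser's conjecture \cite[Theorem~7.1]{Hem76}, $Y$ is a connected sum of manifolds $Y_i$ with freely indecomposable groups $\Pi_i$. Only the groups matter. So we discard simply connected summands, and take $Y_i=S^1\times S^2$ if $\Pi_i\cong\Z$ and $Y_i=S^1\times\RP^2$ if $\Pi_i\cong\Z\times\Z/2$. Let $K_i$ be the $2$-skeleton of a finite cell structure on $Y_i$ with one $3$-cell, using the product structure in these two cases. Let $K_G$ be a finite presentation complex for $G$, and put
\[K=\bigvee_iK_i\vee K_G\vee\bigvee_{\mathbb N}S^2,\qquad J=\pi_2(K).\]
Let $u\colon\pi\to\{\pm1\}$ be the orientation character of $Y_i$ on each $\Pi_i$, and trivial on $G$. Put $v=uw$.

We choose all $2$-types to have the same $1$-skeleton as $K$. With $C_*=C_*(\wt K)$, we then have $R=\ker d_1=C_2/J$. Dimension shifting along $0\to J\to C_2\to C_1\to C_0\to\Z\to0$ gives, for every involution $g$,
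\begin{equation}\label{eq:tate}
\wh H^0(\la g\ra;J)=0,\qquad\wh H^1(\la g\ra;J)\cong\Z/2.
\end{equation}
The same holds for $\pi_2(K_i)$ when $g\in\Pi_i$.

\subsection{The second homotopy group of $K$}
For a finite group $H$, let $n_H\in\Z H$ be the sum of its elements. The use of accessibility in the next proof follows Crisp \cite{Cri00}.

\begin{proposition}\label{prop:J}
There are a $\pi$-set $\Omega$ and a decomposition $J=\bigoplus_{s\in\Omega}J_s$ into free abelian groups, with $gJ_s=J_{gs}$, such that the following hold.
\begin{enumerate}[(i)]
\item Each nontrivial element of $\pi$ fixes at most one point of $\Omega$. Each involution fixes exactly one.
\item There are finitely many non-free orbits. If $H_1,\dots,H_m$ are the stabilisers of representatives, and $J_1,\dots,J_m$ are the corresponding summands, then each pair $(H_k,J_k)$ has one of these forms:
\begin{enumerate}[(a)]
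\item $H_k$ is finite, $u|_{H_k}$ is trivial, and $J_k\cong\Z H_k/\Z n_{H_k}$;
\item $H_k$ has order two, $u|_{H_k}$ is nontrivial, and $J_k\cong\Z^-\cong\Z H_k/\Z n_{H_k}$;
\item $H_k\cong\Z\times\Z/2$, the character $u$ is nontrivial on its involution, and $J_k\cong IH_k$.
\end{enumerate}
\item If $H_k$ contains a reversing involution, then it contains no other involution and $J_k\cong IH_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The module $\pi_2(K_G)$ is finitely generated and projective. By the Eilenberg swindle, $J$ is therefore the sum of a free module and the modules induced from the $\pi_2(K_i)$. We examine each factor $\Pi=\Pi_i$.

If $\Pi$ is finite, then $Y_i=S^3/\Pi$ with $\Pi\leq SO(4)$, by Perelman's theorem \cite{MT07}. So $\pi_2(K_i)=\Z\Pi/\Z n_\Pi$, which is of type (a). If $\Pi\cong\Z$, then $\pi_2(K_i)$ is free. If $\Pi\cong\Z\times\Z/2$, then the product resolution of $\Z$ has $d_4=d_2$. So
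\[\pi_2(K_i)=\operatorname{im}d_3\cong\coker d_4=\coker d_2\cong I\Pi,\]
which is of type (c).

Suppose that $\Pi$ is none of these. A theorem of Epstein \cite{Eps61}, \cite[Theorem~9.8]{Hem76} states that a nontrivial finite subgroup of the fundamental group of a compact $3$-manifold is carried, up to conjugacy, by a two-sided projective plane or by a closed, orientable connected summand with finite fundamental group. As $\Pi$ is infinite and indecomposable, each nontrivial finite subgroup is generated by an involution $g$ with $u(g)=-1$. Since $H_3(\wt Y_i)=0$, there is an exact sequence
\begin{equation}\label{eq:puncture}
0\to\Z\Pi\to\pi_2(K_i)\to\pi_2(Y_i)\to0.
\end{equation}
By Poincar\'e duality, $\pi_2(Y_i)$ is $H^1(\Pi;\Z\Pi)$, made into a left module using $g\mapsto u(g)g^{-1}$.

By Dunwoody's theorem \cite{Dun85}, $\Pi$ is the fundamental group of a finite graph of groups with finite edge groups and with finitely generated vertex groups having at most one end. Collapse edges until no edge, other than a loop, has the same group as one of its endpoints. Since $\Pi$ is indecomposable and not $\Z$, every edge group is nontrivial, and so has order two.

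If some vertex group is finite, then all edges at that vertex are loops. Hence $\Pi\cong\Z/2\times F_r$ with $F_r$ free of rank $r$, and $r\geq2$ by our assumptions. The central involution $g$ then acts by $-1$ on $\pi_2(Y_i)\cong H^1(F_r;\Z F_r)$, which is free abelian of infinite rank. So $\wh H^1(\la g\ra;\pi_2(Y_i))$ is infinite, contradicting \eqref{eq:tate} and \eqref{eq:puncture}.

Thus every vertex group has one end. The Mayer--Vietoris sequence identifies $H^1(\Pi;\Z\Pi)$ with $\bigoplus_eH^0(\Pi_e;\Z\Pi)$, summed over the edge groups $\Pi_e$. Hence $\pi_2(Y_i)\cong\bigoplus_e\Ind_{\Pi_e}^\Pi\Z^-$. The sequence \eqref{eq:puncture} splits, because $\Ext^1_{\Z\Pi_e}(\Z^-,\Z\Pi)=0$. This gives a free summand and summands of type (b), proving (ii).

For (i), take an involution $g$ in a factor $\Pi$ of the last kind. Each point of $\bigsqcup_e\Pi/\Pi_e$ fixed by $g$ contributes $\Z/2$ to $\wh H^1(\la g\ra;\pi_2(K_i))$. By \eqref{eq:tate} there is exactly one such point. Distinct conjugates of the free factors of $\pi$ intersect trivially, so the first assertion of (i) follows. An involution without fixed points would make $J$ free over $\Z\la g\ra$, contrary to \eqref{eq:tate}.

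Part (iii) is clear for types (b) and (c). In type (a), the only possible involution is $-1\in SO(4)$. If it is reversing, then $H_k=\{\pm1\}\times H'$ with $H'$ of odd order. The group $H'$ embeds in $SO(3)\times SO(3)$, so it is abelian, and it acts freely on $S^3$, so it is cyclic. Thus $H_k$ is cyclic, and $\Z H_k/\Z n_{H_k}\cong IH_k$.
\end{proof}

By (i), the restriction of $J$ to $H_k$ is the sum of $J_k$ and a free module. Each $H_k$ is virtually cyclic, so $H^n(H_k;F)=0$ for $n\geq2$ and every free $\Z H_k$-module $F$. By Shapiro's lemma, for every character $\psi$ and every $n\geq1$,
\begin{equation}\label{eq:shapiro}
H_n(\pi;J^\psi)=\bigoplus_kH_n(H_k;J_k^\psi).
\end{equation}

\begin{lemma}\label{lem:H4pi}
The inclusions induce an isomorphism $\bigoplus_kH_4(H_k;\Z^w)\cong H_4(\pi;\Z^w)$. Each summand has order at most two.
\end{lemma}

\begin{proof}
We have $H_4(H;\Z^w)\cong H_1(H;J^w)$, naturally in $H\leq\pi$. So the first assertion follows from \eqref{eq:shapiro}. For finite $H_k$, the group $H_1(H_k;J_k^w)$ is the kernel of the map $H_0(H_k;\Z^w)\to\Z$ given by the norm. It has order at most two. For $\Z\times\Z/2$, use the Wang sequence: one of $H_3(\Z/2;\Z^w)$ and $H_4(\Z/2;\Z^w)$ has order two, and the other is zero.
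\end{proof}

\subsection{The $2$-type of a $4$-manifold}

\begin{proposition}\label{prop:N}
Let $B$ be the $2$-type of a closed $4$-manifold with fundamental group $\pi$ and orientation character $w$. Then there is a submodule $E\subseteq A=\pi_2(B)$ such that:
\begin{enumerate}[(i)]
\item $\Hom_\Lambda(E,\Lambda)=0$, and $E=0$ if $G$ is trivial;
\item $N(B)=\ol N\oplus E$, where $\ol N$ is a direct summand of $\Lambda^\infty\oplus I^v$;
\item $B\simeq\ol B\times_{B\pi}L(E)$ for a $2$-type $\ol B$ with $N(\ol B)\cong\ol N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $V\sim V'$ if $V\oplus\Lambda^\infty\cong V'\oplus\Lambda^\infty$. Homotopy equivalent nonnegative complexes of countably generated free modules become isomorphic after adding contractible ones. So their modules $\coker d_3$ are equivalent under $\sim$.

Choose a countable model for $B$, and a finite $4$-complex $X$ homotopy equivalent to the manifold. Poincar\'e duality gives
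\[N(B)\sim\coker(d_3^X)\sim H^2(X^{(2)};\Lambda).\]
Here cohomology is made into a left module using $g\mapsto w(g)g^{-1}$. Finite $2$-complexes with the same fundamental group become homotopy equivalent after wedging with $2$-spheres. Therefore
\[N(B)\sim\bigoplus_iH^2(K_i;\Lambda)\oplus H^2(K_G;\Lambda).\]
Lefschetz duality for $Y_i$ minus an open ball gives $H^2(K_i;\Z\Pi_i)\cong(I\Pi_i)^v$. Hence the first sum is $I_Y=\bigoplus_i\Ind_{\Pi_i}^\pi(I\Pi_i)^v$. This is a direct summand of $I^v$, with complement $\Ind_G^\pi(IG)^v$.

The module $R_G$ of $1$-cycles of $K_G$, with coefficients in $\Lambda$, is finitely generated and projective. So $H^2(K_G;\Lambda)\sim E$, where $E$ is the cokernel of the dual of $R_G\to C_1(K_G;\Lambda)$. Dualising again gives $\Hom_\Lambda(E,\Lambda)=0$, and $E=H^2(G;\Lambda)$ vanishes if $G$ is trivial.

Thus $N(B)\oplus\Lambda^\infty\cong I_Y\oplus E\oplus\Lambda^\infty$. Since $E$ has no nonzero maps to a free module, it lies in $N(B)$, and indeed in $\ker d=A$. The projection to $E$ restricts to a retraction $r\colon N(B)\to E$. Its kernel $\ol N$ satisfies $\ol N\sim I_Y$, which proves (ii).

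Attach $3$-cells to $B$ to kill $E$, and then higher cells, obtaining $p\colon B\to\ol B$. Then $N(\ol B)=N(B)/E$. The map $(p,r_*\iota_B)\colon B\to\ol B\times_{B\pi}L(E)$ is an isomorphism on homotopy groups.
\end{proof}

\section{Injectivity results for $\Gamma$}\label{sec:inj}

We study the two maps induced by $J\subseteq C_2$ that occur in Section~\ref{sec:detect}. For trivial $w$, the first lemma is contained in \cite[Section~2]{HK88}.

\begin{lemma}\label{lem:finite}
If $H$ is finite and has no reversing involution, then $\Gamma(\Z H/\Z n_H)_{H,w}$ is torsion-free.
\end{lemma}

\begin{proof}
Write $n=n_H$. By Lemma~\ref{lem:free}, $\Gamma(\Z H)_{H,w}$ is free abelian. It has a basis consisting of $\gamma(1)$ and one element $[1,h]$ for each set $\{h,h^{-1}\}$ with $h\neq1$. Moreover $[1,h^{-1}]=w(h)[1,h]$. The group in the statement is its quotient by
\[[n,1]=2\gamma(1)+\sum_{h\neq1}[1,h]\qquad\text{and}\qquad\gamma(n),\]
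and these satisfy $2\gamma(n)=\big(\sum_hw(h)\big)[n,1]$.

If $|H|$ is even, then $\gamma(n)$ is a multiple of $[n,1]$. The element $[n,1]$ is primitive, because its coefficient at any involution is $1$. If $|H|$ is odd, then $[n,1]=2z$ and $\gamma(n)=|H|z$, where $z$ has coefficient $1$ at $\gamma(1)$. In both cases we are dividing by a primitive element.
\end{proof}

\begin{proposition}\label{prop:GammaJ}
The map $\Gamma(J)_w\to\Gamma(C_2)_w$ is injective.
\end{proposition}

\begin{proof}
First we show that the kernel is torsion. Consider
\[\Gamma(J)_w\to(J\otimes J)_w\to(J\otimes C_2)_w\to(C_2\otimes C_2)_w.\]
The kernel of the first map is killed by $2$. The third map is injective, as $C_2$ is free. The kernel of the second map is a quotient of $H_1(\pi;J^w\otimes R)\cong H_3(\pi;J^w)$. This group is torsion by \eqref{eq:shapiro}, since the $H_k$ are virtually cyclic.

Next we locate the torsion. We have
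\[\Gamma(J)=\bigoplus_{s\in\Omega}\Gamma(J_s)\oplus\bigoplus_{\{s,s'\}}J_s\otimes J_{s'}.\]
By Proposition~\ref{prop:J}(i), the stabiliser of a pair $\{s,s'\}$ is trivial or is generated by an involution $g$ that interchanges $s$ and $s'$. In the latter case $g$ permutes the basis elements $[b,gb']$, where $b$ and $b'$ run through a basis of $J_s$. So the torsion coming from the second sum is generated by elements $[b,gb]$ with $g$ a reversing involution. The torsion coming from the first sum is that of the groups $\Gamma(J_k)_{H_k,w}$. If $H_k$ has no reversing involution, this vanishes: use Lemma~\ref{lem:finite} for types (a) and (b), and Lemmas~\ref{lem:free} and~\ref{lem:split} for type (c).

Let $\mathcal R$ be the set of $k$ for which $H_k$ contains a reversing involution, and denote that involution by $g_k$. Every reversing involution is conjugate to some $g_k$. So every torsion element of $\Gamma(J)_w$ is the image of a family
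\[(z_k)_{k\in\mathcal R},\qquad z_k\in\Tors\Gamma(J)_{H_k,w}.\]
Suppose that it maps to zero in $\Gamma(C_2)_w$. By Lemma~\ref{lem:free}, $\Tors\Gamma(C_2)_{H_k,w}$ has an $\F_2$-basis given by the $H_k$-orbits of the elements $[b,g_kb]$. If $h[b,g_kb]=[b',g_lb']$, then $hg_kh^{-1}=g_l$. Comparing fixed points in $\Omega$ gives $k=l$ and $h\in H_k$. Hence
\[\bigoplus_{k\in\mathcal R}\Tors\Gamma(C_2)_{H_k,w}\to\Gamma(C_2)_w\]
is injective, and each $z_k$ maps to zero in $\Gamma(C_2)_{H_k,w}$.

Finally, fix $k\in\mathcal R$ and put $H=H_k$. Over $\Z H$ we have $J\cong IH\oplus P$ with $P$ free. The inclusion $J\to F=\Z H\oplus P$ extends over $C_2$, because $\Ext^1_{\Z H}(R,F)=H^3(H;F)=0$. So $z_k$ maps to zero in $\Gamma(F)_{H,w}$. But $\Gamma(J)_{H,w}\to\Gamma(F)_{H,w}$ is injective. On the summand $\Gamma(IH)$ this is Lemma~\ref{lem:split}, and on $IH\otimes P$ it holds because $P$ is free. Thus $z_k=0$.
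\end{proof}

For an involution $g$ with $u(g)=-1$, put $t_g=1+w(g)g$. Then $t_g\in I^v$ and $gt_g=w(g)t_g$.

\begin{lemma}\label{lem:mixed}
The kernel of $(J\otimes I^v)_w\to(C_2\otimes\Lambda)_w$ is generated by the elements $e\otimes t_g$, where $g$ is an involution with $u(g)=-1$ and $e\in J$ satisfies $ge=-e$.
\end{lemma}

\begin{proof}
The map $(J\otimes\Lambda)_w\to(C_2\otimes\Lambda)_w$ is the inclusion $J\to C_2$. So the kernel is the image of the connecting map $H_1(\pi;J^u)\to(J\otimes I^v)_w$ of the sequence $0\to I^v\to\Lambda\to\Z^v\to0$.

We apply \eqref{eq:shapiro}. For type (a), $H_1(H_k;\Z H_k/\Z n_{H_k})=0$. For types (b) and (c), let $g$ be the involution in $H_k$. Then $H_1(\la g\ra;J_k^u)\to H_1(H_k;J_k^u)$ is onto. This is trivial for type (b). For type (c) it is the map $H_2(\la g\ra;\Z^-)\to H_2(H_k;\Z^u)$, which is onto by the Wang sequence, since $H_1(\la g\ra;\Z^-)=0$.

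Elements of $H_1(\la g\ra;J^u)$ are represented by elements $e\in J$ with $ge=-e$. The connecting map sends $e$ to $e\otimes1-w(g)\,ge\otimes g=e\otimes t_g$.
\end{proof}

\section{Detecting classes in the homology of the $2$-type}\label{sec:detect}

\subsection{The image of the fundamental class in group homology}

\begin{proposition}\label{prop:xi}
Let $f\colon M\to B$ be a $3$-connected map from a closed $4$-manifold with orientation character $w$ to a $2$-type. Then $\xi=c_*f_*[M]\in H_4(\pi;\Z^w)$ depends only on $B$ and $w$.
\end{proposition}

\begin{proof}
Let $\beta\in H^3(\pi;V)$. The map $H^3(B;V)\to H^3(M;V)$ is injective, and
\[H^3(M;V)\cong H_1(M;V^w)\cong H_1(\pi;V^w).\]
So $\beta\cap\xi=0$ if and only if $\beta$ vanishes in $H^3(B;V)$.

For $U\subseteq\{1,\dots,m\}$, let $\theta_U\in H^1(\pi;V_U)$ be the class of the augmentation sequence
\[0\to V_U\to\Lambda\oplus\bigoplus_{k\in U}\Z[\pi/H_k]\to\Z\to0.\]
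By the long exact sequence, $\theta_U\cap\xi=0$ if and only if $\xi\in\bigoplus_{k\in U}H_4(H_k;\Z^w)$. By \eqref{eq:rho}, this is equivalent to $(\rho\cup\theta_U)\cap\xi=0$, a condition that depends only on $B$. So $B$ determines which components of $\xi$ are nonzero. By Lemma~\ref{lem:H4pi}, it determines $\xi$.
\end{proof}

\subsection{Null classes}
The following is the main technical result.

\begin{theorem}\label{thm:detect}
Let $B$ be a $2$-type such that $N(B)$ is a direct summand of $\Lambda^\infty\oplus I^v$. If $x\in H_4(B;\Z^w)$ is null and $c_*x=0$, then $x=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: a normal form.} For any module $V$, the space $B$ is a retract of $B\times_{B\pi}L(V)$, and the image of $x$ there is still null. Passing to this space replaces $N$ by $N\oplus V$, with $d|_V=0$. So we may assume that $N=C_2\oplus P\oplus I^v$, with $P\cong\Lambda^\infty$ and $d|_{C_2}=0$.

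Choose $\ell\colon C_2\to P\oplus I^v$ with $d\ell=d_2$, and replace the summand $C_2$ by the graph of $\ell$. Then $d|_{C_2}=d_2$. Next choose $\ell'\colon P\to C_2$ with $d_2\ell'=d|_P$, and replace $P$ by the graph of $-\ell'$. Then $d|_P=0$. Since $K$ has infinitely many wedge summands $S^2$, we can absorb $P$ into $C_2$. We have arranged that
\[N=C_2\oplus I^v,\qquad d=(d_2,d')\quad\text{for some }d'\colon I^v\to R.\]
As $d_2$ is onto $R$, this gives an exact sequence
\begin{equation}\label{eq:A}
0\to J\to A\to I^v\to0.
\end{equation}

There is a map $K\to B$ inducing this inclusion $J\to A$. Indeed, any extension of the identity of the $1$-skeleton induces a lift $C_2\to N$ of $d_2$. By changing the map on the $2$-cells we can alter this lift by any homomorphism $C_2\to A$.

\emph{Step 2: $x$ is in the image of $\varphi$.} Write $\iota_B=(\alpha,\beta)$, with $\alpha\in H^2(B;C_2)$ and $\beta\in H^2(B;I^v)$. Then $\rho=(d_2)_*\alpha+d'_*\beta$. Let $\nu$ be as in Lemma~\ref{lem:nu}.

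The map $(C_2\otimes I^v)_w\to(C_2\otimes\Lambda)_w$ is injective. Since $x$ is null and $j_*\nu=0$, it follows that $\la\alpha\cup\beta,x\ra=0$ and $\la\alpha\cup\nu,x\ra=0$. Hence, in $(R\otimes I^v)_w$,
\[\la\rho\cup\beta,x\ra=(d'\otimes1)\la\beta\cup\beta,x\ra=(d'\otimes1)\la\beta\cup\nu,x\ra=\la\rho\cup\nu,x\ra.\]
The last term vanishes, because $\rho\cup\nu$ comes from $\pi$ and $c_*x=0$. By \eqref{eq:rho}, we get $c_*(\beta\cap x)=0$. As $C_2$ is free, $c_*(\iota_B\cap x)=0$. So $x=\varphi(z)$ for some $z\in\Gamma(A)_w$, by \eqref{eq:H4}.

\emph{Step 3: some elements of the kernel of $\varphi$.} The sequence \eqref{eq:A} splits over $\Z$. As in \cite{Bau88}, the submodule $\Gamma'=\Gamma(J)+[J,A]$ therefore fits into exact sequences
\begin{equation}\label{eq:filt}
0\to\Gamma'\to\Gamma(A)\to\Gamma(I^v)\to0,\qquad0\to\Gamma(J)\to\Gamma'\to J\otimes I^v\to0.
\end{equation}
We claim that each generator $e\otimes t_g$ from Lemma~\ref{lem:mixed} lifts to an element of $\Gamma'_w$ whose image in $H_4(B;\Z^w)$ is zero.

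Since $gt_g=w(g)t_g$, the element $e\otimes t_g\in(J\otimes I^v)_w$ depends only on the class of $e$ in $\wh H^1(\la g\ra;J)\cong\Z/2$. Choose a map $\RP^2\to K$ that sends the generator of $\pi_1$ to $g$. By naturality of dimension shifting, $\Z^-=\pi_2(\RP^2)\to J$ is an isomorphism on the Tate cohomology of $\la g\ra$. So we may assume that $e$ is the image of a generator of $\pi_2(\RP^2)$.

Lift $t_g$ to $a\in A$, and put $b=ga-w(g)a\in J$. Then $gb=-w(g)b$. Changing the lift changes $b$ by an arbitrary element of $(g-w(g))J$. By \eqref{eq:tate}, we can arrange that either $b=0$, or $w(g)=1$ and $b=e$.

In the second case, $[e,a]+\gamma(e)$ lifts $e\otimes t_g$. It equals $\gamma(ga)-\gamma(a)$, which is zero in $\Gamma(A)_w$.

In the first case, let $Z=(S^2\times S^2)/\la g\ra$. Here $g$ acts antipodally on the first factor. On the second factor it acts by the identity if $w(g)=1$, and by a reflection if $w(g)=-1$. Then
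\[Z=(\RP^2\vee S^2)\cup e^3\cup e^4,\]
where the $3$-cell is attached along $(g-w(g))[S^2]$. Map $\RP^2$ to $B$ through $K$, and map $S^2$ by $a$. This extends over the $3$-cell because $b=0$, and over the $4$-cell because $\pi_3(B)=0$. The class $[S^2\times S^2]$ maps to $\pm[e,a]\in H_4(\wt B)$. So $\varphi([e,a])$ comes from $H_4(Z;\Z^w)$. The orientation character of $Z$ sends $g$ to $-w(g)$, so this group is zero. Thus $[e,a]$ is the required lift.

\emph{Step 4: conclusion.} Let $F=C_2\oplus\Lambda$, and let $i\colon A\to N\to F$ be the inclusion. It is the restriction to $\pi_2$ of the class $(\alpha,j_*\beta)\in H^2(B;F)$. Therefore $\Gamma(i)y=0$ for every $y\in\Gamma(A)_w$ such that $\varphi(y)$ is null. This applies to $z$ and to the elements found in Step~3. The map $\Gamma(i)$ takes the filtration \eqref{eq:filt} to the split filtration of
\[\Gamma(F)=\Gamma(C_2)\oplus(C_2\otimes\Lambda)\oplus\Gamma(\Lambda).\]

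By Lemma~\ref{lem:split}, $z$ maps to zero in $\Gamma(I^v)_w$. So it comes from some $z'\in\Gamma'_w$. The image of $z'$ in $(J\otimes I^v)_w$ lies in the kernel described in Lemma~\ref{lem:mixed}. By Step~3 we can modify $z'$, without changing $\varphi(z)$, so that this image vanishes. Then $z$ comes from an element of $\Gamma(J)_w$ that maps to zero in $\Gamma(C_2)_w$. That element is zero by Proposition~\ref{prop:GammaJ}. Hence $x=0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:boundary}}\label{sec:proofs}

The ``only if'' statements hold because all the invariants are homotopy invariants. For the converse, fix an isomorphism $Q^\mu(M)\to Q^\mu(M')$, and use it to identify both fundamental groups with $\pi$. Since it respects $k$-invariants, there are $3$-connected maps $f\colon M\to B$ and $f'\colon M'\to B$ to a $2$-type such that $(f'_*)^{-1}f_*$ is the given isomorphism. The two manifolds then induce the same form $\lambda$ and the same functions $\mu_g$ on $A=\pi_2(B)$.

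Put $x=f_*[M]$ and $x'=f'_*[M']$. Let $E$ and $p\colon B\to\ol B$ be as in Proposition~\ref{prop:N}.

\begin{lemma}\label{lem:rad}
The radical of $\lambda$ is $E$. Each $e\in E$ has the form $\alpha_e\cap x$ with $\alpha_e\in H^2(\pi;\Lambda)$, and $\PP_y(\alpha_e)=0$ for $y=x$ and for $y=[M']$.
\end{lemma}

\begin{proof}
The radical is the common kernel of the maps $A\to\Lambda$ given by classes in $H^2(B;\Lambda)$. These are the restrictions of homomorphisms $\ol N\oplus E\to\Lambda$. Their common kernel is $E$, since $\ol N$ embeds in a free module and $\Hom_\Lambda(E,\Lambda)=0$.

As $\lambda$ is Hermitian, $\alpha\cap x$ lies in the radical if and only if $\alpha$ vanishes on $A$, that is, if and only if $\alpha$ comes from $H^2(\pi;\Lambda)$. Finally, $\PP_y(\alpha_e)=\PP_{c_*y}(\alpha_e)$. By Lemma~\ref{lem:H4pi}, $c_*y$ is a sum of classes from the subgroups $H_k$, and $\alpha_e$ restricts to zero on each of them.
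\end{proof}

\begin{proposition}\label{prop:reduced}
We have $p_*x=p_*x'\in H_4(\ol B;\Z^w)$.
\end{proposition}

\begin{proof}
Let $\alpha\in H^2(B;\Lambda)$, and put $a=\alpha\cap x$ and $a'=\alpha\cap x'$. Then $\lambda(b,a)=\alpha(b)=\lambda(b,a')$ for all $b\in A$. So $e=a'-a$ lies in $E$. Every $\beta\in H^2(B;\Lambda)$ vanishes on $e$, which shows that $\la\alpha\cup\beta,x-x'\ra=0$.

By Lemma~\ref{lem:rad} and \eqref{eq:polar}, we also have
\[\mu_{x',g}(\alpha)=\mu_g(a')=\mu_{x,g}(\alpha+\alpha_e)=\mu_{x,g}(\alpha).\]
Thus $x-x'$ is null by Lemma~\ref{lem:null}, and so is $p_*(x-x')$. By Proposition~\ref{prop:xi}, $c_*(x-x')=0$. Now apply Theorem~\ref{thm:detect} to $\ol B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $G$ is trivial, so $E=0$ and $\ol B=B$. Proposition~\ref{prop:reduced} gives $f_*[M]=f'_*[M']$. By Theorem~\ref{thm:BB}, the given isomorphism is induced by a homotopy equivalence.
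\end{proof}

When $E\neq0$ we correct the map $f'$. The idea of using the action of $H^2(\pi;E)$ for this purpose occurs in \cite{Hil21}.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Call a map $h\colon M'\to B$ \emph{good} if it is $3$-connected, agrees with $f'$ on $\pi_2$ modulo $E$, and satisfies
\[h_*[M']-x\in\varphi(\Gamma(E)_w).\]
By Theorem~\ref{thm:BB}, it suffices to find a good map with $h_*[M']=x$. The displayed condition and \eqref{eq:cap} imply that
\begin{equation}\label{eq:samecap}
\beta\cap h_*[M']=\beta\cap x\quad\text{for all }\beta\in H^2(B;\Lambda).
\end{equation}

\emph{Step 1: a good map exists.} Identify $B$ with $\ol B\times_{B\pi}L(E)$, and let $\epsilon\in H^2(B;E)$ be the tautological class. The zero section identifies $\ker p_*$ with $H_4(B,\ol B;\Z^w)$. The relative Serre spectral sequence over $\ol B$ gives an exact sequence
\[\Gamma(E)_w\xrightarrow{\ \varphi\ }\ker p_*\xrightarrow{\ p_*(\epsilon\cap-)\ }H_2(\ol B;E^w).\]
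The map $pf'$ is $2$-connected. By Poincar\'e duality we can therefore choose $\epsilon'\in H^2(M';E)$ with
\[(pf')_*(\epsilon'\cap[M'])=p_*(\epsilon\cap x).\]
Put $h=(pf',\epsilon')$. By Proposition~\ref{prop:reduced} and the exact sequence, $h_*[M']-x\in\varphi(\Gamma(E)_w)$.

Since $\Hom_\Lambda(E,\Lambda)=0$, the map $p^*\colon H^2(\ol B;\Lambda)\to H^2(B;\Lambda)$ is bijective. As $ph=pf'$, the map $h^*\colon H^2(B;\Lambda)\to H^2(M';\Lambda)$ is bijective too. By \eqref{eq:samecap}, the composite $h_*\circ(-\cap[M'])\circ h^*$ is the isomorphism $-\cap x$. So $h$ is an isomorphism on $\pi_2$, and it is good.

\emph{Step 2: adding brackets.} Let $h$ be good, let $e\in E$, and let $a\in A$. The map $h+\alpha_ea$ agrees with $h$ on $\pi_2$. By Lemmas~\ref{lem:action} and~\ref{lem:rad} and \eqref{eq:samecap},
\begin{equation}\label{eq:bracket}
(h+\alpha_ea)_*[M']=h_*[M']+\varphi([e,a]).
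\end{equation}
Taking $a\in E$, we can thus change $h_*[M']$ by any element of $\varphi([E,E])$ while keeping $h$ good. The quotient of $\Gamma(E)_w$ by the image of $[E,E]$ is $H_0(\pi;E/2E)$. So we may assume that $h_*[M']=x+\varphi(\gamma(e))$ for some $e\in E$. If $e$ vanishes in $H_0(\pi;E/2E)$, we are done.

\emph{Step 3: the universal covers are spin.} By hypothesis, the second Wu classes of $M$ and $M'$ are pulled back from the same class $v_2\in H^2(\pi;\F_2)$. For $b\in H^2(B;\F_2)$, the class $b^2+v_2b$ therefore vanishes on both $x$ and $h_*[M']$. Its value on $\varphi(\gamma(e))$ is $b(e)$, so $b(e)=0$. Taking $b$ to be the image of $\epsilon$ under an arbitrary $\pi$-invariant homomorphism $E\to\F_2$, we find that $e$ vanishes in $H_0(\pi;E/2E)$.

\emph{Step 4: the universal covers are not spin.} Choose $\alpha\in H^2(M';\Lambda)$ such that $w_2$ is nonzero on $\alpha\cap[M']$. By the Wu formula, the image of $\alpha$ in $H^2(M';\F_2)$ has nonzero square. So the coefficient of $\gamma(1)$ in $\PP_{[M']}(\alpha)$ is odd. Put $a=h_*(\alpha\cap[M'])$ and
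\[h_1=h+\alpha_e(-a),\qquad h_2=h_1+\alpha e.\]
By \eqref{eq:bracket} and Lemma~\ref{lem:action},
\[(h_2)_*[M']=h_*[M']+\varphi\big(-[e,a]+[a,e]+\Gamma(\hat e)\PP_{[M']}(\alpha)\big).\]
The brackets cancel, and the last term lies in $\Gamma(E)_w$ and is congruent to $\gamma(e)$ modulo $[E,E]$. On $\pi_2$, the map $h_2$ is $b\mapsto h_*(b)+\alpha(b)e$. This is bijective, because $\alpha$ vanishes on $h_*^{-1}(E)$. So $h_2$ is good, and $(h_2)_*[M']-x\in\varphi([E,E])$. Step~2 now completes the proof.
\end{proof}

\section{Orientation-reversing involutions}\label{sec:sharp}

In this section $\pi$ is again arbitrary. We extend the example of Kim, Kojima, and Raymond \cite{KKR92} from $\Z/2$ to every group with a reversing involution. The invariant we use is a cohomological variant of their quadratic function; compare also \cite{HM78}.

\subsection{A secondary characteristic number}
Let $p\colon\wh X\to X$ be the double cover determined by $w\in H^1(X;\F_2)$, with deck transformation $T$ and transfer $\tr$. For $\alpha\in H^2(\wh X;\F_2)$, let $\wp(\alpha)\in H^4(\wh X;\Z/4)$ be the classical Pontryagin square. Let $\Nm(\alpha)\in H^4(X;\F_2)$ be the multiplicative transfer, obtained by pulling back Steenrod's external square; see \cite[Chapter~VII]{SE62} and \cite{Eve63}. Both are natural, $\wp(\alpha)$ reduces to $\alpha^2$ modulo $2$, and
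\begin{align*}
\wp(\alpha+\beta)&=\wp(\alpha)+\wp(\beta)+2\alpha\beta,& p^*\Nm(\alpha)&=\alpha\cdot T^*\alpha,\\
\Nm(\alpha+\beta)&=\Nm(\alpha)+\Nm(\beta)+\tr(\alpha\cdot T^*\beta),&\Nm(p^*b)&=b^2+w\Sq^1b+w^2b.
\end{align*}
For $x\in H_4(X;\Z^w)$, with transfer $\hat x\in H_4(\wh X;\Z)$, put
\[q_x(\alpha)=\la\wp(\alpha),\hat x\ra+2\la\Nm(\alpha),x\ra\in\Z/4.\]

\begin{lemma}\label{lem:kappa}
Let $M$ be a closed, nonorientable $4$-manifold with $w_2=0$ and $w_1^3=0$. There is a class $\alpha\in H^2(\wh M;\F_2)$ with $\tr\alpha=w_1^2$. The number $\kappa(M)=q_{[M]}(\alpha)$ is even and is independent of $\alpha$ and of the local orientation. It is a homotopy invariant.
\end{lemma}

\begin{proof}
Write $w=w_1$. By the Gysin sequence, $\alpha$ exists and is unique up to adding $p^*b$ with $b\in H^2(M;\F_2)$. The two cross terms in $q_{[M]}(\alpha+p^*b)$ are both equal to $2\la\alpha\cdot p^*b,[\wh M]\ra$, so they cancel. Next, $\la\wp(p^*b),[\wh M]\ra=0$, since $H_4(M;\Z)=0$.

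The Wu formulae give $b^2=w^2b$ and $\Sq^1(wb)=w^2b$. The second of these implies $w\Sq^1b=0$. Hence $\Nm(p^*b)=0$, and $\kappa(M)$ is independent of $\alpha$. It is even because $\wh M$ is spin. In particular it is unchanged when $[M]$ changes sign. Homotopy invariance follows from naturality.
\end{proof}

\subsection{Twisting along a hypersurface}
Let $\Sigma$ be the mapping torus of the identity or of a reflection of $S^2$, fixing the north pole. Let $\tau\colon\Sigma\to\Sigma$ be the Gluck twist, which rotates the fibre once about the polar axis as the base is traversed. If $\Sigma\subseteq M$ is two-sided, let $M^\tau$ be obtained by cutting $M$ along $\Sigma$ and regluing by $\tau$.

\begin{proposition}\label{prop:twist}
Let $M$ be as in Lemma~\ref{lem:kappa}, and let $\Sigma\subseteq M$ be two-sided. Suppose that its fibre is homotopic to a composite $S^2\to\RP^2\to M$, where the first map is the double cover and $w_1$ is nonzero on $\RP^2$. Then $Q(M^\tau)\cong Q(M)$, the manifold $M^\tau$ also has $w_2=0$ and $w_1^3=0$, and $\kappa(M^\tau)\neq\kappa(M)$.
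\end{proposition}

\begin{proof}
Let $e\in\pi_2(M)$ be the class of the fibre, and let $g$ be the reversing involution carried by $\RP^2$. We base them so that $ge=-e$.

Write $\Sigma=(S^1\vee S^2)\cup e^3$. The map $\tau$ is the identity on the $2$-skeleton. On the $3$-cell it differs from the identity by the Hopf map $\eta\in\pi_3(S^2)$, up to sign. Removing the open cell $e^3\times(0,1)$ from a collar of $\Sigma$ therefore gives the same space $M_0$ for $M$ and for $M^\tau$, and the attaching maps of the two top cells differ by $\pm e\circ\eta$.

Let $f\colon M\to B$ be a $3$-connected map to a $2$-type. Its restriction to $M_0$ extends to a $3$-connected map $f'\colon M^\tau\to B$. Since $H_4(M_0;\Z^w)=0$, the map
\[H_4(B;\Z^w)\to H_4(B,M_0;\Z^w)=\pi_3(M_0)_w\]
is injective. It sends each fundamental class to the corresponding attaching map, and sends $\varphi(\gamma(e))$ to $e\circ\eta$. Thus
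\[f'_*[M^\tau]=f_*[M]\pm x_0,\qquad x_0=\varphi(\gamma(e)).\]

For $\beta\in H^2(B;\Lambda)$ we have $g\beta(e)=-\beta(e)$, so $\beta(e)=(1-g)r$ for some $r\in\Lambda$. By \eqref{eq:cap},
\[\beta\cap x_0=e\otimes r-e\otimes gr=e\otimes r-w(g)\,ge\otimes r=0.\]
So the two intersection forms agree, and $Q(M^\tau)\cong Q(M)$.

The map $H^3(B;\F_2)\to H^3(M;\F_2)$ is injective. Hence $w^3$ vanishes in $B$, and so in $M^\tau$. For $b\in H^2(B;\F_2)$, we have $\la b^2+w^2b,x_0\ra=b(e)=0$, since $e$ factors through a double cover. So the second Wu class of $M^\tau$ is $w^2$, that is, $w_2(M^\tau)=0$.

Finally, choose $\alpha\in H^2(\wh B;\F_2)$ with $\tr\alpha=w^2$. The transfer of $x_0$ is the image of $\gamma(e)+w(g)\gamma(ge)=0$. Moreover,
\[\la\Nm(\alpha),x_0\ra=\alpha(e)\alpha(ge)=\alpha(e)=\la\tr\alpha,[\RP^2]\ra=\la w^2,[\RP^2]\ra=1.\]
Hence $\kappa(M^\tau)-\kappa(M)=\pm q_{x_0}(\alpha)=2$.
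\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $g$ be a reversing involution, and let $W$ be a closed tubular neighbourhood of $\RP^2$ in $\RP^4$. Then $w_2(W)=0$, and $w_1(W)$ is nonzero on $\RP^2$. The boundary $\partial W$ is the nonorientable $S^2$-bundle over $S^1$, and its fibre double covers $\RP^2$ under the projection $W\to\RP^2$.

Attach $1$-handles to $W$ for a finite generating set of $\pi$, orientably or not as prescribed by $w$. The resulting fundamental group maps onto $\pi$, with the generator of $\pi_1(W)$ going to $g$. The kernel is normally generated by finitely many orientation-preserving loops in the boundary. Attach $2$-handles along them, choosing the framings so that a $\mathrm{Pin}^+$ structure extends. This gives a smooth $2$-handlebody $V$ with fundamental group $\pi$, with $w_1=w$, and with $w_2=0$.

The double $M=\partial(V\times[0,1])$ has the same three properties. It also has $w_1^3=0$, because $V$ is homotopy equivalent to a $2$-complex. Proposition~\ref{prop:twist} applies to $\partial W\subseteq M$. By Lemma~\ref{lem:kappa}, $M$ and $M^\tau$ are not homotopy equivalent.
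\end{proof}

Corollary~\ref{cor:iff} follows from Theorems~\ref{thm:main} and~\ref{thm:sharp}. We finish with the example that limits Theorem~\ref{thm:boundary}.

\begin{example}\label{ex:orbifold}
The group $\pi=\Z^2\rtimes_{-1}\Z/2$ is the fundamental group of a compact $3$-manifold: take $T^2\times[-1,1]$, remove invariant open balls around the four fixed points of $-1$, and pass to the quotient.

Let $M=(S^2\times T^2)/\{\pm1\}$, with the antipodal action on $S^2$. It is a flat torus bundle over $\RP^2$ with a section, and its total Stiefel--Whitney class is $(1+w_1)^5$. So $w_2=0$ and $w_1^3=0$. Proposition~\ref{prop:twist} applies to the product of $S^2$ with a small circle about a generic point of $T^2$.

Since $\pi_2(M)\cong\Z$ has no nonzero homomorphisms to $\Lambda$, the class $x_0$ in that proof is null. Thus $M$ and $M^\tau$ have isomorphic refined quadratic $2$-types and both have $w_2=0$, yet they are not homotopy equivalent. That these two manifolds have different homotopy types was first shown by Hillman \cite{Hil13}.
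\end{example}

\end{document}
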